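# Four Axioms, One Rule: Strategyproof and Proportional Portioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the division of a public resource among candidates when every agent proposes a division and has $\ell_1$ preferences. With two candidates, strategyproofness and proportionality single out one anonymous and continuous rule. With more candidates, many rules have both properties. We introduce the *dual markets* rule and show that it is the only regular rule that satisfies strategyproofness, single-minded proportionality, range-respect, and reinforcement. A rule is regular if it is neutral and continuous, ignores candidates that nobody funds, and depends only on the multiset of scores that each candidate receives. We do not assume that the rule takes medians or uses phantoms, as this structure follows from the axioms. Any three of the four axioms are satisfied by a regular rule from the literature.

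## 1 Introduction

The members of a housing cooperative must split a maintenance fund among heating, security, and the garden, and each of them proposes a split. The board has four wishes. Nobody should gain by misreporting. If each member cares about only one item, the money should be divided in proportion to the numbers of supporters. No item should receive less than its lowest proposal or more than its highest. Finally, if two buildings vote separately and reach the same split, a joint vote should confirm it. Can the board have all four, and how much freedom remains?

This is a question about *portioning with cardinal preferences*. For two candidates, the theorem of Moulin (1980) implies that the first two wishes already determine a unique anonymous and continuous rule, the uniform phantom rule (Freeman et al., 2021, Prop. 1). For more candidates, Freeman et al. constructed the strategyproof *moving phantoms* rules. Several of these extend the uniform phantom rule: independent markets (IM), the piecewise uniform rule (PU; Caragiannis et al., 2024), Ladder (Freeman and Schmidt-Kraepelin, 2024), and UtilProp (Cembrano et al., 2026). There are also anonymous, neutral, and continuous strategyproof rules that are not moving phantoms rules (de Berg et al., 2024).

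Elkind et al. (2026) compared portioning rules with respect to ten axioms, including the four above. None of their rules satisfies all four. They characterized the average rule, which is manipulable, and suggested seeking characterizations of other rules.

### 1.1 Overview of Contributions

We define a new moving phantoms rule, *dual markets* (DM). It selects the unique division $x$ in which the number of agents who find candidate $j$ overfunded is proportional to $1-x_j$. Agents who propose exactly $x_j$ may be counted fractionally. DM satisfies all four axioms, as well as score-monotonicity and participation (Theorem 3.2).

Our main result is that **DM is the only regular rule that satisfies the four axioms** (Theorem 4.1). The class of regular rules includes the average rule (Avg), the utilitarian rule (Util), IM, and every range-respecting moving phantoms rule. To our knowledge, this is the first characterization of a strategyproof rule for $\ell_1$ preferences and more than two candidates that does not presuppose the moving phantoms form. Table 1 shows that none of the four axioms can be dropped.

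| | Avg | Util | IM | Ladder | PU | IM′ | **DM** |
|---|:-:|:-:|:-:|:-:|:-:|:-:|:-:|
| Strategyproofness | ✗ | ✓ | ✓ | ✓ | ✓ | ✓ | ✓ |
| Single-minded proportionality | ✓ | ✗ | ✓ | ✓ | ✓ | ✓ | ✓ |
| Range-respect | ✓ | ✓ | ✗ | ✗ | ✗ | ✓ | ✓ |
| Reinforcement | ✓ | ✓ | ✓ | ✓ | ✗ | ✗ | ✓ |

*Table 1: IM′ is IM with its highest phantom fixed at 1. The last column and the failure of reinforcement for IM′ are new. For the other entries, see Elkind et al. (2026).*

### 1.2 Further Related Work

Within the moving phantoms class, Freeman et al. (2021) characterized Util by Pareto optimality when there are sufficiently many candidates. Cembrano et al. (2026) showed that UtilProp has the highest welfare among the proportional members of this class. Brandt et al. (2024) proved that strategyproofness, single-minded proportionality, and Pareto optimality are incompatible under $\ell_1$ preferences, so range-respect cannot be strengthened to Pareto optimality in our theorem. They also characterized the Nash product rule under Leontief preferences.

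Jennings et al. (2024) studied proportionality and variable electorates in one dimension. Using reinforcement to obtain convex sets of profiles goes back to Young (1975), and Brandl et al. (2016) applied this idea to rules that output distributions. Our Lemma 4.4 is a local form of the uncompromisingness property of Border and Jordan (1983).

## 2 Preliminaries

### 2.1 Model

There are $n\ge1$ agents and $m\ge2$ candidates, identified with $[m]=\{1,\dots,m\}$. Let $\Delta^m$ be the set of distributions over the candidates. A distribution is *interior* if all its coordinates are positive. We write $e_j$ for the $j$-th unit vector, $\mathbf 1$ for the all-ones vector, and $\mathbf 1_B$ for the indicator vector of $B\subseteq[m]$. We put $x(B)=\sum_{j\in B}x_j$ and let $\|\cdot\|$ denote the $\ell_1$ norm.

An *instance* $\mathcal I$ consists of a score vector $s_i\in\Delta^m$ for each agent $i$. Her disutility for an outcome $x\in\Delta^m$ is $\|s_i-x\|$. An *aggregation rule* $F$ assigns an outcome to every instance, for all $n$ and $m$.

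### 2.2 Axioms

**Definition 2.1.** A rule $F$ satisfies

- *strategyproofness* if no agent can lower her disutility by changing her report;
- *single-minded proportionality* if $F(\mathcal I)=\frac1n\sum_i s_i$ whenever all $s_i$ are unit vectors;
- *range-respect* if $\min_i s_{i,j}\le F(\mathcal I)_j\le\max_i s_{i,j}$ for all $\mathcal I$ and $j$;
- *reinforcement* if $F(\mathcal I)=F(\mathcal J)=x$ implies $F(\mathcal I+\mathcal J)=x$, where $\mathcal I+\mathcal J$ combines the two electorates.

**Definition 2.2.** A rule is *regular* if it satisfies the following conditions.

- *Candidate-wise anonymity:* the outcome depends only on the multisets $\{s_{1,j},\dots,s_{n,j}\}$ for $j\in[m]$.
- *Neutrality:* permuting the candidates permutes the outcome accordingly.
- *Continuity:* for fixed $n$ and $m$, the outcome is continuous in the reports.
- *Independence of null candidates:* adding a candidate to which all agents assign score $0$ does not change the shares of the other candidates.

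Candidate-wise anonymity means that ballots can be cut into strips and tallied separately for each candidate. It implies the usual anonymity. The share of one candidate may still depend on the scores of all others.

### 2.3 Aggregation Rules

A *moving phantoms rule* is given, for each $n$, by continuous nondecreasing functions $f_0\ge\dots\ge f_n$ from $[0,1]$ to $[0,1]$ with $f_k(0)=0$ and $f_k(1)\ge1-k/n$. It outputs
$$x_j=\operatorname{med}\big(s_{1,j},\dots,s_{n,j},f_0(t),\dots,f_n(t)\big),$$
where $t$ is chosen so that these medians sum to $1$.

Freeman et al. (2021) showed that every such rule is well-defined, neutral, continuous, and strategyproof. It is also *score-monotone*: if an agent raises her score for $j$ and raises no other score, then $x_j$ does not decrease. Candidate-wise anonymity is immediate. If a null candidate always receives $0$, the same $t$ works with and without that candidate, so the rule is regular. This applies to IM and to all range-respecting moving phantoms rules.

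**Definition 2.3 (Dual markets).** DM is the moving phantoms rule with $f_0(t)=\min(1,nt)$ and $f_k(t)=\max\big(0,1-\frac{k}{nt}\big)$ for $k\in[n]$, where $f_k(0)=0$.

## 3 Properties of the Dual Markets Rule

Given an instance and an outcome $x$, let $L_j=|\{i:s_{i,j}<x_j\}|$ and $U_j=|\{i:s_{i,j}\le x_j\}|$.

**Proposition 3.1.** *DM outputs $x\in\Delta^m$ if and only if there is a $\lambda\ge0$ such that*
$$L_j\le\lambda(1-x_j)\le U_j\quad\text{for all }j\in[m].\tag{1}$$
*In this case one can take $\lambda\in[1,n]$.*

*Proof.* At $t=1/n$, the medians are the minimum scores, which sum to at most $1$. Hence we may assume that DM uses the phantoms $\max(0,1-k/\lambda)$, $k=0,\dots,n$, for some $\lambda\in[1,n]$. Every $\lambda\in(0,1)$ gives the same phantoms as $\lambda=1$.

Let $0<\lambda\le n$. The number $x_j$ is the median exactly when at most $n$ of the $2n+1$ values lie above it and at most $n$ lie below it. There are $\lceil\lambda(1-x_j)\rceil+n-U_j$ values above it. There are $n-\lfloor\lambda(1-x_j)\rfloor+L_j$ values below it if $x_j>0$, and none if $x_j=0$. This gives (1).

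If (1) holds with $\lambda=0$, then all agents report $x$, so it also holds with $\lambda=n$. If it holds with $\lambda>n$, then $U_k\ge n(1-x_k)$ for all $k$. An agent who is below $x$ on $j$ is above $x$ on another candidate, so $L_j\le\sum_{k\ne j}(n-U_k)\le n(1-x_j)$. Again (1) holds with $\lambda=n$. ∎

Condition (1) is the market-clearing condition of IM, applied to the complements $1-s_{i,j}$ and $1-x_j$. This explains the name of the rule.

**Theorem 3.2.** *DM is regular and satisfies strategyproofness, single-minded proportionality, range-respect, and reinforcement. It is also score-monotone and satisfies participation, i.e., no agent gains by abstaining.*

*Proof.* Strategyproofness and score-monotonicity hold for all moving phantoms rules. If all agents report unit vectors, their average satisfies (1) with $\lambda=n$. Reinforcement follows by adding the inequalities (1) for the two instances.

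For range-respect, take $\lambda\in[1,n]$. If $x_j<\min_i s_{i,j}$, then $U_j=0<\lambda(1-x_j)$. If $x_j>\max_i s_{i,j}$, then $L_j=n>\lambda(1-x_j)$. Both contradict (1), so DM is range-respecting and hence regular.

Finally, a new agent can keep the current outcome by reporting it. Strategyproofness therefore implies participation. ∎

**Example 3.3.** For the reports $(\frac45,\frac15,0)$ and $(\frac45,0,\frac15)$, IM outputs $(\frac35,\frac15,\frac15)$, although both agents want $\frac45$ for the first candidate. DM outputs $(\frac45,\frac1{10},\frac1{10})$, with $\lambda=\frac{10}9$.

## 4 Characterization of the Dual Markets Rule

**Theorem 4.1.** *DM is the only regular rule that satisfies strategyproofness, single-minded proportionality, range-respect, and reinforcement.*

Throughout this section, $F$ is a regular rule that satisfies the four axioms. By independence of null candidates, it suffices to consider $m\ge5$.

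We first extend the framework to real-weighted electorates (Section 4.1). We then show that agents close to the outcome matter only through how many of them lie below each coordinate (Section 4.2). Adding many small candidates reveals that these counts can be scaled without changing the outcome (Section 4.3). Finally, we measure the influence of an arbitrary agent against single-minded agents and derive (1) (Sections 4.4 and 4.5).

### 4.1 Weighted Instances

We write instances as formal sums, with $[s]$ denoting one agent who reports $s$. We will use three basic facts.

- **(F1)** If $F(\mathcal I)=x$, the outcome remains $x$ when we add agents who report $x$ or change some reports to $x$. Moreover, $F(q\mathcal I)=F(\mathcal I)$ for all integers $q\ge1$. This follows from range-respect, reinforcement, and strategyproofness.
- **(F2)** Agents with the same score vector cannot gain by a joint misreport. To see this, change their reports one at a time.
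- **(F3)** If all but $r$ of the $n$ agents report unit vectors other than $e_j$, then $F(\mathcal I)_j\le r/n$. Otherwise, $r$ agents with score vector $e_j$ could gain by a joint misreport.

**Lemma 4.2.** *Let $x,v^1,\dots,v^m\in\Delta^m$, let $\mathcal I$ be a possibly empty instance, and let $p\ge m$. Suppose that, for each $j$, we have $F(\mathcal I+\mathcal J)_j<x_j$ whenever $\mathcal J$ consists of $p$ reports in the convex hull of $\{v^k:k\ne j\}$, all but at most $m$ of which belong to this set. Then*
$$F\Big(\mathcal I+\sum_k b_k[v^k]+b_0[x]\Big)=x$$
*for some nonnegative integers $b_0,\dots,b_m$ with sum $p$ and $b_0\le m$. The same holds if "$<$" is replaced by "$>$" for all $j$.*

*Proof.* For $\beta\in\Delta^m$, cut $[0,p]$ into consecutive intervals of lengths $p\beta_1,\dots,p\beta_m$. Let agent $i\in[p]$ report the mixture of the $v^k$ whose coefficients are the lengths of the overlaps of $[i-1,i]$ with these intervals. At most $m-1$ agents use more than one $v^k$. Adding these agents to $\mathcal I$ gives an outcome $y(\beta)$ that is continuous in $\beta$.

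For every $\beta$, some $j$ satisfies $y(\beta)_j\ge x_j$, and the assumption forces $\beta_j>0$. By the Knaster–Kuratowski–Mazurkiewicz lemma, the closed sets $\{\beta:y(\beta)_j\ge x_j\}$ have a common point. At this point $y(\beta)=x$. Now change the mixed reports to $x$. The case "$>$" is symmetric. ∎

Apply the lemma with $\mathcal I=[s]$, $v^k=e_k$, and large $p$. By (F3) and (F1), we obtain a fourth fact.

- **(F4)** For every $s$ and every interior $x$, we have $F([s]+K[x])=x$ for all large integers $K$.

A *weighting* is a finite sum $\mu=\sum_a\omega_a[s_a]$ with real weights $\omega_a\ge0$. Its *mass* is $|\mu|=\sum_a\omega_a$. We call $\mu$ *balanced at $x$* if it can be approximated arbitrarily well, in total variation, by weightings $\mathcal I/q$ with $F(\mathcal I)=x$ and $q$ a positive integer. Let $\mathcal C(x)$ be the set of these weightings. By reinforcement and (F1), $\mathcal C(x)$ is a convex cone and is closed under moving weight to $x$.

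**Lemma 4.3.** *The following claims hold.*

1. *Let $\mu=\sum_a\omega_a[s_a]\in\mathcal C(x)$. Let $n>|\mu|$ be an integer, and let the $n_a$ be nonnegative integers with $n_a<\omega_a$ or $n_a=0$. Then $F\big(\sum_a n_a[s_a]+(n-\sum_a n_a)[x]\big)=x$.*
2. *For a fixed number of terms, the relation $\sum_a\omega_a[s_a]\in\mathcal C(x)$ is preserved under joint limits of the $\omega_a$, the $s_a$, and $x$.*
3. *Let $z$ be interior and $0\le K'<K$. If $\mu+K[s]\in\mathcal C(x)$ and $\mu+K'[z]\in\mathcal C(z)$, then $\|s-x\|\le\|s-z\|$.*
4. *If $s\ne x$ is interior, then $[s]\notin\mathcal C(x)$.*

*Proof.* **Claim 1:** If $\mathcal I/q$ is close enough to $\mu$, then $\mathcal I$ contains $\sum_a qn_a[s_a]$ and has at most $qn$ agents. Change all other reports to $x$, and add agents who report $x$ until there are $qn$. The result is $q$ copies of the stated instance, so (F1) applies.

**Claim 2:** Fix $q$ and, for the limit weighting $\mu$, put $n_a=\max(\lceil q\omega_a\rceil-1,0)$ and $n=\lfloor q|\mu|\rfloor+1$. Claim 1 applies with these integers to $q$ times every sufficiently late member of the sequence. By continuity, its conclusion also holds in the limit. Now let $q\to\infty$.

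**Claim 3:** Below, $O(1)$ terms are bounded as $q\to\infty$. Claim 1 gives an instance $q\mu+qK[s]+O(1)$ with outcome $x$. Let $qK-O(1)$ of its agents with score vector $s$ report $z$ instead. This yields $\mathcal I'=q\mu+qK[z]+O(1)$.

Apply Claim 1 to $(q-c)(\mu+K'[z])$ for a sufficiently large constant $c$. For large $q$, we obtain a subinstance of $\mathcal I'$ with outcome $z$. The rest of $\mathcal I'$ consists of $q(K-K')+O(1)$ agents who report $z$ and $O(1)$ agents with reports from a fixed finite set. By (F4) and reinforcement, $F(\mathcal I')=z$ for large $q$. The claim follows from (F2).

**Claim 4:** Apply Claim 3 with $\mu=0$, $z=s$, $K=1$, and $K'=\frac12$. ∎

### 4.2 Agents Near the Outcome

Let $x$ be interior. A *pattern* is a nonempty proper subset $B\subset[m]$. A vector $s$ *has pattern $B$ at $x$* if $s_j<x_j$ for $j\in B$ and $s_j>x_j$ for $j\notin B$. It is *compatible with $B$ at $x$* if the corresponding weak inequalities hold. In particular, $x$ is compatible with every pattern.

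Let $\rho(x)$ be half of the fifth largest coordinate of $x$. We call $s$ *near $x$* if $s$ is interior and $|s_j-x_j|<\rho(x)$ for all $j$. Put $u_B=\frac{|B|}{m}\mathbf 1-\mathbf 1_B$. Then
$$t_B(x)=x+\tfrac14\big(\min_j x_j\big)\,u_B$$
is near $x$, has pattern $B$, and is continuous in $x$.

**Lemma 4.4.** *If $s$ and $s'$ are near $x$ and have the same pattern, then moving weight from $s$ to $s'$ preserves balancedness at $x$.*

*Proof.* Let $B$ be the common pattern. The vectors near $x$ with pattern $B$ form a convex, relatively open subset of $\Delta^m$. The vectors $e_j-e_k$ with $j\notin B$ and $k\in B$ span all directions in $\Delta^m$. Hence we may assume that $s'-s$ is a multiple of one such vector. Put $s(\tau)=s+\tau(s'-s)$ and $R=[m]\setminus\{j,k\}$.

Let $A\subset R$ have one or two elements. The set $R\setminus A$ omits at most four candidates, so $x(R\setminus A)\ge2\rho(x)$ and therefore $s(R)>x(A)$. Thus there is a score vector $h^A$ that agrees with $s$ on $j$ and $k$, lies strictly above $x$ on $A$, and lies strictly below $x$ on $R\setminus A$.

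Take an instance $\mathcal I+[s]$ with outcome $x$ such that $\mathcal I$ contains every $h^A$. We claim that $y(\tau)=F(\mathcal I+[s(\tau)])$ equals $x$ for all $\tau\in[0,1]$. The set of such $\tau$ is closed and contains $0$, so it suffices to show that it is open.

By candidate-wise anonymity, $y(\tau)$ is also the outcome when $s$ stays fixed and $h^A$ is replaced by $h^A(\tau)=h^A+\tau(s'-s)$. Suppose that $y(\tau)=x$ and that $\tau'$ is close to $\tau$. Both $h^A(\tau)$ and $h^A(\tau')$ lie above both $x$ and $y(\tau')$ on $A\cup\{j\}$, and below them elsewhere. Each of these two agents therefore prefers the outcome with the larger total on $A\cup\{j\}$. Strategyproofness in both directions gives
$$y(\tau')(A\cup\{j\})=x(A\cup\{j\}).$$
As this holds for all $A$ of size one or two, $y(\tau')=x$.

By (F4), some fixed instance with outcome $x$ contains all the $h^A$. Add it to the instances that approximate a balanced weighting, and then change reports from $s$ to $s'$ one at a time. The added agents vanish in the limit. ∎

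Next, let $h\in[m]$, and let $A$ and $B$ be nonempty proper subsets of $[m]\setminus\{h\}$ that are not complementary in this set. An *exchange* replaces the two patterns $A\cup\{h\}$ and $B$ by $A$ and $B\cup\{h\}$.

**Lemma 4.5.** *The following claims hold.*

1. *Every exchange can be realized by two vectors near $x$ that swap their scores on two candidates.*
2. *If a function $f$ on patterns satisfies $f(A\cup\{h\})+f(B)=f(A)+f(B\cup\{h\})$ for every exchange, then $f(B)$ is an affine function of $\mathbf 1_B$.*

*Proof.* **Claim 1:** Some $\ell\ne h$ lies in both $A$ and $B$ or in neither. Let $S=\{h,\ell\}$. In the first case, both original patterns contain $\ell$ and omit a candidate outside $S$. Both can therefore be realized near $x$ with total $x(S)-\varepsilon$ on $S$, for a small $\varepsilon>0$. In the second case, both omit $\ell$ and contain a candidate outside $S$, so both can be realized with total $x(S)+\varepsilon$. Swapping the scores on $S$ performs the exchange.

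**Claim 2:** The difference $f(A\cup\{h\})-f(A)$ is the same for any two noncomplementary sets $A$. Passing through a third set shows that it does not depend on $A$ at all. Any two patterns are connected by adding and deleting single candidates, so the claim follows. ∎

A *local weighting* at $x$ is a weighting $\sum_a\omega_a[s_a]$ in which each $s_a$ is near $x$ and is assigned a compatible pattern $B_a$. The same vector may occur with several patterns. The *count vector* of the weighting is $\sum_a\omega_a\mathbf 1_{B_a}$. The weighting is *strict* if each $s_a$ has pattern $B_a$. For mass $1$, the possible count vectors form the polytope
$$Q=\big\{M\in[0,1]^m:\ 1\le M([m])\le m-1\big\}.$$
Let $\Lambda(x)\subseteq Q$ be the set of count vectors of strict local weightings of mass $1$ that are balanced at $x$.

**Proposition 4.6.** *Every local weighting of mass $1$ with count vector in $\Lambda(x)$ is balanced at $x$.*

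*Proof.* Let $\mu$ and $\mu'$ be strict local weightings with the same mass and count vector, and let $\mu$ be balanced. By Lemma 4.4, only the total weight of each pattern matters. By Lemma 4.5(1) and candidate-wise anonymity, applying an exchange to any available amount of weight preserves balancedness. Taking orthogonal complements in Lemma 4.5(2) shows that the difference between the pattern weights of $\mu'$ and $\mu$ is a linear combination of exchanges. Note that the reverse of an exchange is again an exchange.

By (F4), $\nu=\sum_B[t_B(x)]+K[x]$ is balanced for large $K$. In $\mu+\varepsilon\nu$ and $\mu'+\varepsilon\nu$, every pattern has weight at least $\varepsilon$. We can therefore pass from the former to the latter by repeating a small fraction of this combination of exchanges. Letting $\varepsilon\to0$ shows that $\mu'$ is balanced.

If $\mu'$ is not strict, replace each $s_a$ by $s_a+\varepsilon u_{B_a}$ and use Lemma 4.3(2). ∎

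### 4.3 Scaling the Counts

The sets $\Lambda(x)$ are convex. By Lemma 4.3(2), applied to the vectors $t_B(x)$, the correspondence $\Lambda$ has a closed graph over the interior of $\Delta^m$. Let $\Lambda_r(x)$ consist of the vectors in $\Lambda(x)$ with coordinate sum $r$.

Both $\Lambda_1(x)$ and $\Lambda_{m-1}(x)$ are nonempty. To see this, apply Lemma 4.2 with empty $\mathcal I$ and with $v^k=t_{\{k\}}(x)$ or $v^k=t_{[m]\setminus\{k\}}(x)$, and let $p\to\infty$. The assumption of the lemma holds by range-respect.

By Lemma 4.3(4), $\Lambda(x)$ contains no vector $\mathbf 1_B$. Hence all entries of vectors in $\Lambda_1(x)$ are below $1$, and all entries of vectors in $\Lambda_{m-1}(x)$ are positive. It follows that
$$\Lambda^*(x)=\tfrac{m-3}{m-2}\,\Lambda_1(x)+\tfrac1{m-2}\,\Lambda_{m-1}(x)\subseteq\Lambda_2(x)$$
is a nonempty convex subset of the interior of $Q$. The correspondence $\Lambda^*$ also has a closed graph.

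**Lemma 4.7.** *Let $x$ and $x'$ be interior, with $x'_j>x_j$ and $x'_k<x_k$ for all $k\ne j$. Then $M'_j\le M_j$ for all $M\in\Lambda^*(x)$ and $M'\in\Lambda^*(x')$.*

*Proof.* Order the points of the segment from $x$ to $x'$.

*Step 1.* We show that there is a $\delta>0$ such that $M'_j\le M_j$ whenever $z$ strictly precedes $z'$ on the segment, $M\in\Lambda^*(z)$, $M'\in\Lambda^*(z')$, and both $\|z-z'\|$ and $\|M-M'\|$ are less than $\delta$.

The union of the sets $\Lambda^*$ along the segment is a compact subset of the interior of $Q$. Hence there is a $K\in(0,\frac12)$ such that every $M'$ in this union can be written, for every $\ell$, as
$$M'=Ke_j+K(\mathbf 1-e_\ell)+(1-2K)P\qquad\text{with }P\in Q.$$
Choose $\delta<K$ so small that $z$ is near $z'$, and each $t_B(z)$ is near $z'$ and has pattern $B$ there.

Suppose that $M'_j>M_j$. Since both vectors sum to $2$, some $\ell\ne j$ satisfies $M'_\ell<M_\ell$. Let $\mu$ be a weighting on the vectors $t_B(z)$ with mass $1-2K$ and count vector $(1-2K)P$. Put $s=t_{[m]\setminus\{\ell\}}(z)$. As $z$ has pattern $\{j\}$ at $z'$, Proposition 4.6 gives
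$$\mu+K[z]+K[s]\in\mathcal C(z').$$

Now consider the vector
$$M-(1-2K)P=K(\mathbf 1+e_j-e_\ell)+(M-M').$$
All its entries lie in $(0,2K)$ and their sum is $Km$, so it lies in the interior of $2KQ$. Thus $(1-\theta)M-(1-2K)P\in(2K-\theta)Q$ for small $\theta>0$. At the outcome $z$, the vector $z$ is compatible with every pattern. We can therefore regard $\mu+(2K-\theta)[z]$ as a local weighting with mass $1-\theta$ and count vector $(1-\theta)M$, which gives
$$\mu+K[z]+(K-\theta)[z]\in\mathcal C(z).$$
Lemma 4.3(3) yields $\|s-z'\|\le\|s-z\|$. This says that $2(s_\ell-z'_\ell)\le2(s_\ell-z_\ell)$, contradicting $z'_\ell<z_\ell$.

*Step 2.* Fix $z$ on the segment. Let $z^r\to z$ from the later side, and let $M^r\in\Lambda^*(z^r)$ converge to $M^+\in\Lambda^*(z)$. Take any $M\in\Lambda^*(z)$. For a small fixed $\theta>0$ and large $r$, Step 1 gives $M^r_j\le(1-\theta)M^+_j+\theta M_j$. In the limit, $M^+_j\le M_j$. Applying Step 1 to $M^+$ itself, we obtain
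$$M^r_j\le M^+_j=\min_{M\in\Lambda^*(z)}M_j\qquad\text{for large }r.$$

By compactness, the conclusion of the lemma holds for $z$ and every sufficiently close later point. The symmetric argument applies to sufficiently close earlier points. Since the conclusion is transitive and the segment is compact, it holds for $x$ and $x'$. ∎

**Proposition 4.8.** *For every interior $x$, there is a vector $\psi$ with positive entries such that both $\psi$ and $\psi/(m-1)$ belong to $\Lambda(x)$.*

*Proof.* Add $p\ge2m$ new candidates. For $s\in\Delta^m$, put $s^\eta=((1-p\eta)s,\eta,\dots,\eta)$. Take $\eta>0$ so small that every old coordinate of $x^\eta$ exceeds $\eta$.

Fix an old candidate $j$. Choose $y\in\Delta^{m+p}$ that gives $j$ and all new candidates the same share, slightly above $\eta$, and gives every other old candidate more than $x^\eta$ does. A vector in $\Lambda^*(y)$ sums to $2$, so it is at most $2/p$ on one of these $p+1$ candidates. By neutrality, we may assume that this candidate is $j$. Lemma 4.7, applied to $y$ and $x^\eta$, now shows that every $M^0\in\Lambda^*(x^\eta)$ satisfies $M^0_j\le2/p$. This holds for all old $j$.

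Take such an $M^0$ and any $M^1\in\Lambda_{m+p-1}(x^\eta)$. The old coordinates of $M^0$ sum to at most $2m/p\le1$, and those of $M^1$ sum to at least $m-1$. The segment from $M^0$ to $M^1$ lies in $\Lambda(x^\eta)$. It contains two points whose restrictions $\zeta$ and $\psi$ to $[m]$ sum to $1$ and $m-1$, respectively. Since $\zeta$ is a convex combination of $\psi$ and the restriction of $M^0$,
$$\|\zeta-\psi/(m-1)\|\le4m/p.\tag{2}$$

Write $\zeta=\sum_B\omega_B\mathbf 1_B$ as a convex combination over the patterns of $[m]$. Each $t_B(x)^\eta$ is near $x^\eta$, because there are at least five old candidates. It is compatible with $B\cup B'$ for every set $B'$ of new candidates. By splitting weights, we can thus match any counts in $[0,1]$ on the new candidates. Proposition 4.6 gives $\sum_B\omega_B[t_B(x)^\eta]\in\mathcal C(x^\eta)$. The same construction applies to $\psi$.

Let $\eta\to0$ along a sequence for which all weights converge. By Lemma 4.3(2), the limit weightings are balanced at $(x,0,\dots,0)$. By Lemma 4.3(1), this is witnessed by instances in which all new candidates are null. Deleting these candidates gives $\zeta\in\Lambda_1(x)$ and $\psi\in\Lambda_{m-1}(x)$ that satisfy (2). Finally, let $p\to\infty$ along a convergent subsequence, and recall that vectors in $\Lambda_{m-1}(x)$ have positive entries. ∎

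### 4.4 The Pull of an Agent

Fix $\varepsilon_0>0$, and let $\Omega=\{x\in\Delta^m:\min_jx_j>\varepsilon_0\}$ and $D=2/\varepsilon_0$. Let $V$ be the space of vectors in $\mathbb R^m$ with sum zero. Interiors and neighborhoods of subsets of $V$ are taken in $V$.

For $b\in\mathbb R^m_{\ge0}$, write $\langle b\rangle=\sum_jb_j[e_j]$. Single-minded proportionality and Lemma 4.3(2) give $\langle x\rangle\in\mathcal C(x)$.

We call $\gamma\in V$ a *pull* of a weighting $\nu$ at $x\in\Omega$ if $b=D|\nu|x-\gamma$ is nonnegative and $\nu+\langle b\rangle\in\mathcal C(x)$. A pull thus records how single-minded agents can be shifted to offset $\nu$. Let $\Gamma(\nu,x)$ be the set of pulls, and put $G(x)=\Gamma([x],x)$. Pulls have the following properties.

- **(P1)** Pulls can be added and scaled along with their weightings. If $\gamma\in\Gamma(\nu,x)$, then $\nu+\langle Tx-\gamma\rangle\in\mathcal C(x)$ for all $T\ge D|\nu|$. If $\nu\in\mathcal C(x)$, then $0\in\Gamma(\nu,x)$.
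- **(P2)** The sets $\Gamma([s],x)$ are nonempty, convex, and uniformly bounded, and they have a closed graph in $(s,x)$. Moreover, $e_j-x\in\Gamma([e_j],x)$.
- **(P3)** $G(x)$ contains every $\Gamma([s],x)$. Hence it contains $\Delta^m-x$, which is a neighborhood of $0$.

For nonemptiness, apply Lemma 4.2 with $\mathcal I=q[s]$, $v^k=e_k$, and $p=\lceil qD\rceil$, and let $q\to\infty$. Its assumption holds by (F3), since $(q+m)/(q+p)<\varepsilon_0$ for $q\ge m$. The other statements follow directly from the properties of $\mathcal C(x)$.

**Lemma 4.9.** *Let $x\in\Omega$, $\gamma_s\in\Gamma([s],x)$, $\gamma\in\Gamma(\nu,x)$, and $\hat\gamma,\gamma'\in V$. Put*
$$d=\hat\gamma-\gamma_s+\gamma'-\gamma,\qquad z_T=x+d/T.$$
*Suppose that $\nu$ has pulls at $z_T$ that converge to $\gamma'$ as $T\to\infty$, and that $G(z_T)$ contains a fixed neighborhood of $\hat\gamma$ for large $T$. If $s$ has pattern $B$ at $x$, then $d(B)\ge0$.*

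*Proof.* For large $T$, let $b=Tx-\gamma-\gamma_s$ and $\mu=\nu+\langle b\rangle$. Then $\mu+[s]\in\mathcal C(x)$ by (P1).

Let $\gamma'_T\to\gamma'$ be the given pulls. For a fixed $K'<1$ close to $1$ and large $T$, the vector $\hat\gamma_T=(\hat\gamma+\gamma'-\gamma'_T)/K'$ lies in $G(z_T)$. Since $b=Tz_T-\gamma'_T-K'\hat\gamma_T$, we also have $\mu+K'[z_T]\in\mathcal C(z_T)$. Lemma 4.3(3) now gives
$$0\le\|s-z_T\|-\|s-x\|=2d(B)/T.\qquad∎$$

For $M\in\mathbb R^m$, define
$$g_x(M)=\frac{M([m])}{m-1}(\mathbf 1-x)-M.$$

**Proposition 4.10.** *If $x\in\Omega$ and $s$ is compatible with the pattern $B$ at $x$, then $g_x(\mathbf 1_B)\in\Gamma([s],x)$.*

*Proof.* Put $\Gamma_B(x)=\Gamma([t_B(x)],x)$. By Lemma 4.4, this is the set of pulls of every vector near $x$ with pattern $B$. By (P2), its elements are also pulls of every vector near $x$ that is compatible with $B$.

We use the theorem of Fort (1951): an upper hemicontinuous correspondence from a Baire space to the nonempty compact subsets of a metric space is lower hemicontinuous on a residual set. By (P2), there is therefore a dense set of *generic* points of $\Omega$ at which $G$ and all $\Gamma_B$ are lower hemicontinuous.

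In Steps 1–3, fix a generic $x$. Every element of $\Gamma_B(x)$ is then a limit of elements of $\Gamma_B(z)$ as $z\to x$. Moreover, since $G$ has convex values, every interior point $\hat\gamma$ of $G(x)$ meets the requirement of Lemma 4.9.

*Step 1: Pulls of local weightings are linear in the counts.* Let $\nu=\sum_a\omega_a[s_a]$ be a strict local weighting. Let $\gamma$ be any pull of $\nu$, and let $\gamma'=\sum_a\omega_a\gamma_a$ with arbitrary $\gamma_a\in\Gamma_{B_a}(x)$. Apply Lemma 4.9 to $c\nu$ with $\hat\gamma=0$ and $s=t_B(x)$. This gives
$$c(\gamma'-\gamma)(B)\ge\gamma_s(B)$$
for all $c>0$ and all patterns $B$. Thus $(\gamma'-\gamma)(B)\ge0$ for all $B$, and so $\gamma'=\gamma$.

It follows that each $\Gamma_B(x)$ is a singleton $\{g(B)\}$, and that $\sum_a\omega_ag(B_a)$ is the only pull of $\nu$. Swapping scores does not affect pulls, so $g$ is affine in $\mathbf 1_B$ by Lemma 4.5. By (P1), this affine function vanishes at the vectors $\psi$ and $\psi/(m-1)$ from Proposition 4.8. It is therefore linear. In other words, there are $w_1,\dots,w_m\in V$ with
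$$g(B)=-\sum_{h\in B}w_h,\qquad\sum_h\psi_hw_h=0.\tag{3}$$

*Step 2: For $j\ne k$, the vector $e_k-e_j$ and the vectors $w_h$ with $h\in R=[m]\setminus\{j,k\}$ form a basis of $V$.* Lemma 4.9 with $\nu=0$ shows that
$$g(B)\text{ minimizes }\gamma(B)\text{ over }\gamma\in G(x).\tag{4}$$
In particular, $g([m]\setminus\{\ell\})$ maximizes the $\ell$-th coordinate over $G(x)$. Comparing it with $g([m]\setminus\{\ell,h\})$ gives $(w_h)_\ell\le0$ for all $h\ne\ell$.

It suffices to show that the matrix $((w_h)_\ell)_{h,\ell\in R}$ is nonsingular. Otherwise, some nonzero $a\in\mathbb R^m$ supported on $R$ satisfies $a\cdot w_h=0$ for all $h\in R$. We may assume that the maximum entry of $a$ is positive. Let $C\subseteq R$ be the set where it is attained. For $h\in C$,
$$0=a\cdot w_h=\sum_{\ell\ne h}(a_\ell-a_h)(w_h)_\ell,$$
and every term is nonnegative. Hence $w_h$ vanishes outside $C$, and $w_h(C)=0$. For $h\notin C$, we have $w_h(C)\le0$. Since $\psi$ is positive, (3) forces $w_h(C)=0$ for all $h$. Thus $g(C)$ has total $0$ on $C$. This contradicts (4), because $0$ is an interior point of $G(x)$.

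*Step 3: Every $s$ with pattern $B$ at $x$, near $x$ or not, has the unique pull $g(B)$.* Let $\gamma_s\in\Gamma([s],x)$, $j\in B$, and $k\notin B$. Let $\pi:V\to\mathbb R$ give the coefficient of $e_k-e_j$ in the basis from Step 2. We claim that $\gamma_s$ maximizes $\pi$ over $G(x)$.

If not, there are an interior point $\hat\gamma$ of $G(x)$ and numbers $c_h$ such that
$$\hat\gamma-\gamma_s+\sum_{h\in R}c_hw_h=c\,(e_k-e_j)\qquad\text{with }c>0.$$
Let $t=x+\varepsilon(e_k-e_j)$ for a small $\varepsilon>0$. At $x$, and at all sufficiently close points of the line through $x$ and $t$, this vector is compatible with $\{j\}$ and with every $\{j,h\}$, $h\in R$. Moreover, $g(\{j\})-g(\{j,h\})=w_h$.

Put $\nu=\sum_{h\in R}|c_h|[t]$. If $c_h>0$, assign to the $h$-th term the pattern $\{j,h\}$ at $x$ and the pattern $\{j\}$ at $z_T$. Otherwise, do the reverse. This gives vectors $\gamma$ and $\gamma'$ as in Lemma 4.9 with $\gamma'-\gamma=\sum_{h\in R}c_hw_h$. Then $d=c(e_k-e_j)$ and $d(B)<0$, a contradiction.

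The claim also applies to $t_B(x)$, so $\pi(\gamma_s-g(B))=0$. The two identities $\pi(\sum_h\psi_hw_h)=0$ and $\pi(w_h)=0$ for $h\in R$ give
$$\psi_j\pi(w_j)+\psi_k\pi(w_k)=0.$$
The numbers $\pi(w_j)$ and $\pi(w_k)$ are nonzero. Otherwise both would vanish, and so would $\pi(g(B))$, which is the maximum of $\pi$ over a neighborhood of $0$. In particular, the $w_h$ span $V$.

Write $\gamma_s-g(B)=\sum_h\alpha_hw_h$. Applying $\pi$ gives $\alpha_j/\psi_j=\alpha_k/\psi_k$. This holds for all $j\in B$ and $k\notin B$, so $\alpha$ is a multiple of $\psi$. By (3), $\gamma_s=g(B)$.

*Step 4: The formula.* The vector $e_j$ has pattern $[m]\setminus\{j\}$ and pull $e_j-x$. At a generic $x$, Step 3 therefore gives $e_j-x=w_j-\sum_hw_h$. Summing over $j$ yields $\sum_hw_h=(mx-\mathbf 1)/(m-1)$, and hence
$$w_j=e_j-\frac{\mathbf 1-x}{m-1}.\tag{5}$$
Thus $g(B)=g_x(\mathbf 1_B)$.

Finally, let $x\in\Omega$ be arbitrary and let $s$ be compatible with $B$ at $x$. For small $\varepsilon>0$, the vector $s$ has pattern $B$ at all points of a neighborhood of $x-\varepsilon u_B$. So $x$ is a limit of generic points at which $s$ has pattern $B$, and (P2) completes the proof. ∎

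### 4.5 Proof of the Characterization

*Proof of Theorem 4.1.* DM has the required properties by Theorem 3.2. Since $F$ and DM are continuous, it suffices to show that they agree on every instance $\mathcal I$ in which all scores are positive. By range-respect, $x=F(\mathcal I)$ is interior. Choose $\varepsilon_0$ so that $x\in\Omega$.

Suppose that (1) fails for every $\lambda$. Then there are $j\ne k$ with
$$\frac{L_j}{1-x_j}>\frac{U_k}{1-x_k}.$$
Consider the points $z=x+\tau(e_k-e_j)$ for small $\tau>0$. Assign to each agent a pattern that is compatible with her report at all these points. The resulting count vector $M$ satisfies $M_j=L_j$ and $M_k=U_k$. By Proposition 4.10, $\mathcal I$ has the pull $g_z(M)$ at $z$, which tends to $g_x(M)$ as $\tau\to0$. At $x$ itself, $\mathcal I$ has the pull $0$.

Define $w_h$ by (5), and let
$$\pi(v)=\frac{v_k}{1-x_k}-\frac{v_j}{1-x_j}\qquad\text{for }v\in V.$$
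The $m-2$ vectors $w_h$ with $h\ne j,k$ are linearly independent and lie in the kernel of $\pi$, so they span it. Furthermore, $\pi(e_k-e_j)>0$ and
$$\pi(g_x(M))=\frac{L_j}{1-x_j}-\frac{U_k}{1-x_k}>0.$$
Hence, for large $r$, there are numbers $c_h$ and $c>0$ such that
$$-(e_k-x)+r\,g_x(M)+\sum_{h\ne j,k}c_hw_h=c\,(e_k-e_j).$$

Apply Lemma 4.9 with $s=e_k$, $\gamma_s=e_k-x$, $\hat\gamma=0$, and $\nu=r\mathcal I+\sum_h|c_h|[t]$. Here $t$ and its patterns are chosen as in Step 3 above, and its pulls are supplied by Proposition 4.10. The requirement on $\hat\gamma$ holds by (P3). We obtain $d=c(e_k-e_j)$. But $e_k$ has pattern $B=[m]\setminus\{k\}$ and $d(B)=-c<0$, a contradiction.

Thus $x$ satisfies (1), and $F(\mathcal I)=\mathrm{DM}(\mathcal I)$ by Proposition 3.1. ∎

Range-respecting moving phantoms rules are regular, so no side conditions are needed within that class.

**Corollary 4.11.** *DM is the only moving phantoms rule that satisfies single-minded proportionality, range-respect, and reinforcement.*

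**Remark 4.12.** The rule IM′, suggested by Freeman et al. (2021), uses the phantoms $\min(kt,1)$ for $k=0,\dots,n-1$ and one phantom at $1$. It is regular, strategyproof, single-minded proportional, and range-respecting. Elkind et al. (2026, Remark 3.2) left open whether it satisfies reinforcement.

It does not. If two agents report $(\frac12,\frac12,0)$ and one reports $(\frac12,0,\frac12)$, then IM′ outputs $(\frac12,\frac13,\frac16)$. DM outputs $(\frac12,\frac12,0)$, with $\lambda=2$. The two rules differ, so Theorem 4.1 applies. The regular rules Avg, Util, IM, and IM′ thus each violate exactly one of the four axioms, and a different one in each case.

## 5 Conclusion

Strategyproofness, single-minded proportionality, range-respect, and reinforcement are compatible, and among regular rules they determine the outcome of every instance. The resulting rule reduces to the uniform phantom rule for two candidates and is described by one system of linear inequalities.

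Uniqueness also shows what these axioms cost. In the instance of Remark 4.12, they force a share of zero for a candidate to which a third of the agents assign half of the resource. Any fairness notion that rules this out is incompatible with the four axioms among regular rules.

We have not shown that each regularity condition is necessary. In particular, we do not know whether candidate-wise anonymity can be weakened to ordinary anonymity. Beyond ordinary anonymity, our proof needs it only to let two agents swap their scores on two candidates. It would also be interesting to describe the rules that remain when range-respect is dropped, a class that includes IM and Ladder.

## References

- K. C. Border and J. S. Jordan. Straightforward elections, unanimity and phantom voters. *Review of Economic Studies*, 1983.
- F. Brandl, F. Brandt, and H. G. Seedig. Consistent probabilistic social choice. *Econometrica*, 2016.
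- F. Brandt, M. Greger, E. Segal-Halevi, and W. Suksompong. Optimal budget aggregation with star-shaped preference domains. arXiv:2402.15904, 2024.
- I. Caragiannis, G. Christodoulou, and N. Protopapas. Truthful aggregation of budget proposals with proportionality guarantees. *Artificial Intelligence*, 2024.
- J. Cembrano, R. Freeman, U. Schmidt-Kraepelin, and M. Utke. Social welfare in budget aggregation. arXiv:2602.23027, 2026.
- M. de Berg, R. Freeman, U. Schmidt-Kraepelin, and M. Utke. Truthful budget aggregation: Beyond moving-phantom mechanisms. arXiv:2405.20303, 2024.
- E. Elkind, M. Greger, P. Lederer, W. Suksompong, and N. Teh. Settling the score: Portioning with cardinal preferences. arXiv:2307.15586, 2026 (first version 2023).
- M. K. Fort, Jr. Points of continuity of semi-continuous functions. *Publicationes Mathematicae Debrecen*, 1951.
- R. Freeman, D. M. Pennock, D. Peters, and J. Wortman Vaughan. Truthful aggregation of budget proposals. *Journal of Economic Theory*, 2021.
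- R. Freeman and U. Schmidt-Kraepelin. Project-fair and truthful mechanisms for budget aggregation. In *Proceedings of AAAI*, 2024.
- A. B. Jennings, R. Laraki, C. Puppe, and E. M. Varloot. New characterizations of strategy-proofness under single-peakedness. *Mathematical Programming*, 2024.
- H. Moulin. On strategy-proofness and single peakedness. *Public Choice*, 1980.
- H. P. Young. Social choice scoring functions. *SIAM Journal on Applied Mathematics*, 1975.
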